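\documentclass[11pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\cm}{\mathcal M}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{A short proof of the squeezing theorem\\ for Lagrangian tori in dimension $4$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Hind and Opshtein proved that the product torus $L(1,x)\subset\C^2$, $x\ge1$, has a Hamiltonian image in the ball of capacity $R$ exactly when $R>\min(1+x,3)$. We give a short proof of both implications. The obstruction comes from counting the zeros of a closed one-form on a rational curve. The squeezing isotopy is written down explicitly.
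\end{abstract}

\section{Introduction.}

This note concerns the smallest ball into which a Lagrangian product torus can be moved. We equip $\C^2$ with its standard symplectic form $\omega$ and write
\begin{gather*}
L(a,b)=\{\pi|z_1|^2=a,\ \pi|z_2|^2=b\},\qquad
P(a,b)=\{\pi|z_1|^2<a,\ \pi|z_2|^2<b\},\\
B(R)=\{\pi|z_1|^2+\pi|z_2|^2<R\}.
\end{gather*}
Up to scaling and the order of the factors, every product torus is $L(1,x)$ for some $x\ge1$. Cieliebak and Mohnke \cite{CM18} settled the case $x=1$, and Hind and Opshtein \cite{HO} found the general answer. Our purpose is to give a short proof of their theorem.

\begin{thm}[Hind--Opshtein]\label{thm:main}
Let $x\ge1$. The ball $B(R)$ contains the image of $L(1,x)$ under some Hamiltonian diffeomorphism of $\C^2$ if and only if $R>\min(1+x,3)$.
\end{thm}

When $x\ge2$ the obstruction depends only on the area and Maslov classes of the torus. This is also proved in \cite{HO}, and the same argument will give it here.

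\begin{thm}[Hind--Opshtein]\label{thm:general}
If a Lagrangian torus $L\subset B(R)$ has a basis of $H_1(L;\Z)$ whose elements have Maslov index $2$ and areas $1$ and $x\ge2$, then $R>3$.
\end{thm}

The proof in \cite{HO} places a thin ellipsoid in a Weinstein neighbourhood of the torus, starts from the finite energy planes of Hind and Kerman \cite{HK14}, and stretches the neck. The limit has four kinds of levels, and indices and multiple covers must be controlled in each. The squeezed torus is constructed first, and is recognised as a product torus afterwards, by inflation and the isotopy technique of \cite{DGI}. Hind and Zhang carried this scheme over to ellipsoids \cite{HZ20} and gave a folding version of the construction \cite[Theorem 5.2]{HZ21}. The recent intersection theorems of \cite{HK26,HZ26} give obstructions by another method, based on finite energy foliations. In our normalisation they concern cylinders of capacity at most $2$, so they do not cover the balls with $2<R\le3$.

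We keep from \cite{HO} the use of curves of large degree and the final area computation. In place of the ellipsoid we impose a tangency at a point of the torus, as in \cite{CM18,To}. The main simplification is to take the tangency along a complex line of \emph{irrational slope} in $T^*T^2$. Everything we need about the curve near the torus then follows from the Poincar\'e--Hopf theorem and a degree count (Lemma \ref{le:core}). We need no genericity there, and we never examine the lower levels of the neck-stretching limit. The curves themselves come from a short continuity argument. From the theory of holomorphic curves we quote only general tools: compactness, positivity of intersections, and the transversality statements of section \ref{sec:cont}.

\paragraph{Outline of the paper.} Section \ref{sec:setting} sets up the neck-stretching, and section \ref{sec:prelim} proves the required facts about holomorphic curves. Section \ref{sec:obstruction} deduces Theorem \ref{thm:general} and the obstruction in Theorem \ref{thm:main}. The converse is the inclusion $L(1,x)\subset B(R)$ when $x\le2$. Otherwise it follows from the next statement, again from \cite{HO}.

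\begin{thm}[Hind--Opshtein]\label{thm:constr}
For all $x>1$ and $\eps>0$, the torus $L(1,x)$ is Hamiltonian isotopic in $\C^2$ to a torus in $B(3+\eps)\cap P(2+\eps,2+\eps)$.
\end{thm}

We prove it in section \ref{sec:construction} by giving a formula for the whole isotopy, so that no recognition step is needed.

\section{Geometric setting}\label{sec:setting}

In sections \ref{sec:setting}--\ref{sec:obstruction}, $L\subset B(R)$ is a Lagrangian torus, and $e_1,e_2$ is a basis of $H_1(L)\cong H_2(B(R),L)$ with Maslov indices $2$ and areas $1$ and $x\ge1$. We view $B(R)$ as the complement of a line $S_\infty$ in $\CP^2$, where the class $H$ of a line has area $R$. A class $A=dH+me_1+ke_2\in H_2(\CP^2,L)$ has degree $A\cdot S_\infty=d$, and its Maslov index and area are
\begin{equation}\label{eq:class}
\mu(A)=6d+2(m+k),\qquad \omega(A)=Rd+m+kx.
\end{equation}

\paragraph{Almost complex structures.} Let $U=\{|p|\le\eps\}\subset B(R)$ be a Weinstein neighbourhood of $L$. Its coordinates are $\theta\in\R^2/\Z^2$ and $p\in\R^2$, with $\omega=\sum dp_j\wedge d\theta_j$, and $e_1,e_2$ is the standard basis of $\Z^2$. A positive function $\rho$ defines a compatible almost complex structure by
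$$J_\rho\,\partial_{\theta_j}=-\rho\,\partial_{p_j}.$$
The structure $J_{|p|}$ on $U\setminus L$ is cylindrical, and its Reeb flow is the flat geodesic flow. Each nonzero $v\in\Z^2$ is the class of a Morse--Bott circle of closed orbits, with period $|v|$ and $p/|p|=v/|v|$. There are no other closed orbits.

Call a compatible structure on $\CP^2\setminus L$ or $\C^2\setminus L$ \emph{admissible} if it equals $J_{|p|}$ near $L$ and is standard near $S_\infty$, respectively outside a compact set. A \emph{curve} is a nonconstant finite energy holomorphic sphere with $s\ge0$ punctures, and $\chi=2-s$ is its Euler characteristic. It compactifies to a surface with boundary on $L$, whose class has positive area.

Fix an admissible $J$ on $\CP^2\setminus L$ equal to $J_{|p|}$ on $U\setminus L$. Fix also a smooth positive function $\rho(r)$ equal to $1$ near $0$ and to $r$ for $r\ge1$. For integers $n>1/\eps$ put $\rho_n=\rho(n|p|)/n$, and let $J_n$ equal $J_{\rho_n}$ on $U$ and $J$ elsewhere. This sequence stretches the neck around $L$, as in \cite[\S2]{DGI}. We take $J$ generic in a collar just outside $U$, so that statement (A) of section \ref{sec:cont} applies to $J$ and to every $J_n$. Since $\omega$ is exact on $U$, every curve that meets $U$ enters this collar.

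\paragraph{Spheres with high contact.} Let $\ell(a_1,a_2)=a_1+\sqrt2\,a_2$. This linear form vanishes on no nonzero element of $\Z^2$. Near the point $o=\{\theta=p=0\}$ the functions $np_j+i\theta_j$ are $J_n$-holomorphic coordinates, and we set
$$w_n=\ell(np+i\theta).$$
A sphere $u$ has \emph{contact of order $N$} if there is a point $z_0$ with $u(z_0)=o$ at which $w_n\circ u$ vanishes to order at least $N$.

\begin{proposition}\label{prop:exists}
For every $d\ge1$ and every $n$ there is a $J_n$-holomorphic sphere $u_n$ of degree $d$ with contact of order $3d-1$.
\end{proposition}

This is due to McDuff and Siegel \cite{MS}, who also explain its relation to the planes of \cite{HK14}. We give a direct proof in section \ref{sec:exists}.

\paragraph{Neck-stretching.} Fix $d$. By \cite{BEHWZ}, a subsequence of the $u_n$ converges to a holomorphic building. Its top level is a finite collection of $J$-holomorphic curves in $\CP^2\setminus L$, possibly joined at nodes. Choose $\delta>0$ so small that these curves meet $\{|p|\le\delta\}$ only in their ends, which are there $C^1$-close to cylinders over Reeb orbits. Then fix a large $n$.

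The set $u_n^{-1}(\{|p|=\delta\})$ consists of one circle for each puncture of the top level. These circles cut the sphere into \emph{inner pieces}, on which $|p|\le\delta$, and \emph{outer pieces}. Each outer piece approximates a connected component of the top level with its ends removed. A union of pieces has a class in $H_2(\CP^2,U)=H_2(\CP^2,L)$, which is the sum of the classes of the corresponding top level curves.

On $U$ consider the function and the closed one-form
$$h=\ell(p),\qquad \eta=\ell(d\theta).$$
Along a Reeb orbit of class $v$, the form $h\eta$ takes the value $|p|\,\ell(v)^2/|v|^2>0$ on the Reeb field. So for small $\delta$ and large $n$,
\begin{equation}\label{eq:sign}
\text{$h\eta$ is positive along the oriented boundary of every inner piece.}
\end{equation}
In particular $\eta$ has a nonzero period on each circle, and no inner piece is a disc.

Let $S$ be the inner piece containing the point of contact $z_0$. We call it the \emph{core}. Its complement consists of discs $F_1,\dots,F_T$, which we call the \emph{caps}. Write
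$$[F_i]=d_iH+m_ie_1+k_ie_2 .$$
These classes add up to $dH$. Each of them has positive area, and $d_i\ge0$ because $S_\infty$ is $J$-holomorphic. The boundary circle of $S$ adjacent to $F_i$ has class $v_i=-(m_ie_1+k_ie_2)$.

\section{Preliminaries}\label{sec:prelim}

\subsection{Transversality and continuation.}\label{sec:cont}

We use two standard facts about simple curves in $\CP^2$, $\CP^2\setminus L$ or $\C^2\setminus L$. In the first, the almost complex structure varies in an open set met by all the curves considered.

\begin{enumerate}
\item[(A)] \emph{Generic transversality.} Curves of Maslov index $\mu$ have expected dimension $\mu-\chi$ \cite[\S3]{DGI}. This becomes $\mu-2$ if all asymptotic orbits are prescribed. It drops by $2$ if the curves must pass through a given point, by $2$ if they must have a critical point, and by $2N$ if they must have contact of order $N$, the structure being fixed near $o$. These conditions are cut out transversally in the universal moduli space of simple curves \cite[\S6]{CM07}, \cite{OZ,Ze,We}. Consequently:
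\begin{itemize}
\item for a generic structure, spaces of negative expected dimension are empty;
\item along a generic path $J_t$ with given endpoints, spaces of expected dimension at most $-2$ are empty for $0<t<1$;
\item a simple curve can be made immersed by a small perturbation of the curve and the structure.
\end{itemize}
\item[(B)] \emph{Automatic transversality} \cite{HLS}, \cite[\S2.2]{We}. The deformations of an immersed curve with prescribed asymptotic orbits are governed by its normal Cauchy--Riemann operator, which has index $\mu-2$. A nonzero element of the kernel has at most $\mu/2-2$ zeros, counted with multiplicity.
\end{enumerate}
The number $\mu/2-2$ is the normal Chern number in the sense of \cite{We}, since a negative end on a prescribed orbit has odd Conley--Zehnder index.

Fix a class with $\mu\ge2$ and a possibly empty list of asymptotic orbits. Fix also a constraint: either $\mu/2-1$ distinct points to pass through, or contact of order $\mu/2-1\ge2$. Let $\cm(J')$ be the set of simple $J'$-holomorphic curves with these data.

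\begin{lemma}\label{le:cont}
Let $J_t$, $0\le t\le1$, be a generic path. Suppose that $\cm(J_0)$ contains an immersed curve, and that the set of $t$ with $\cm(J_t)\ne\emptyset$ is closed in $(0,1]$. Then $\cm(J_1)\ne\emptyset$.
\end{lemma}

\begin{proof}
The problem has index $0$. At an immersed solution, the linearised constraint forces a normal section to have $\mu/2-1$ zeros, counted with multiplicity. By (B) the linearised problem is injective, hence bijective, so the solution persists for all nearby $t$. By (A), all solutions with $0<t<1$ are immersed. The supremum of the $t$ with $\cm(J_t)\neq\emptyset$ is therefore positive, is attained, and cannot be less than $1$.
\end{proof}

\subsection{Proof of Proposition \ref{prop:exists}.}\label{sec:exists}

Take an immersed rational algebraic curve of degree $d$, and a point near which it is embedded. By Darboux's theorem, a symplectomorphism of $\CP^2$ carries its germ at this point to the germ of $\{w_n=0\}$ at $o$. In holomorphic coordinates $(\xi,w_n)$ at $o$, replace a small disc of $\{w_n=0\}$ by the graph of $c\,\beta(\xi)\,\xi^{3d-1}$, where $\beta$ is a cut-off function and $c>0$ is small. The new sphere is symplectic, and is embedded where it was modified. So it is holomorphic for a compatible structure $J'_0$ equal to $J_n$ near $o$, and it is an immersed sphere with contact of order $3d-1$. Join $J'_0$ to $J'_1=J_n$ by a generic path $J'_t$ that is constant near $o$. It remains to check the closedness hypothesis of Lemma \ref{le:cont}.

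Let $t_j\to t>0$, and let solutions for $J'_{t_j}$ converge to a stable map, with the point of contact as marked point. Let $G$ be the component of the preimage of $o$ that contains the marked point. It is a point or a tree of constant spheres. As the genus is zero, each nonconstant sphere meeting $G$ does so at a single point. Suppose the $a$-th of these is an $r_a$-fold cover of a simple sphere of degree $d_a$. By (A), that simple sphere does not have contact of order $3d_a$. So $w_n$ vanishes on the cover to order at most $r_a(3d_a-1)$ at the point in question.

For large $j$, small circles around these points bound a region of the $j$-th solution that is mapped near $o$ and contains the marked point. The argument principle for $w_n$ on this region gives
$$3d-1\le\sum_a r_a(3d_a-1)\le3d-\sum_a r_a .$$
So only one nonconstant sphere meets $G$. It is simple, has degree $d$, and has contact of order $3d-1$. \qed

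\subsection{Curves in $\C^2\setminus L$.}

The next lemma is needed only when $x<2$. It is a variant of the result of \cite[\S3.3]{HO}, and the idea of deforming a counterexample of least area comes from there.

\begin{lemma}\label{le:C2}
Let $x\in\Q$ and $L=\phi(L(1,x))$ for a Hamiltonian diffeomorphism $\phi$, and let $e_1,e_2$ be the images of the two circle factors. For any admissible structure on $\C^2\setminus L$, the class $me_1+ke_2$ of any curve has $k\ge0$.
\end{lemma}

\begin{proof}
We may assume that $\phi$ has compact support. The symplectic plane $\phi(\{z_2=0\})$ misses $L$, and its intersection number with $me_1+ke_2$ is $k$. Choose an admissible $J_1$ for which this plane is complex. The lemma holds for $J_1$ by positivity of intersections.

Call a curve \emph{bad} if $k<0$, and suppose that bad curves exist for some admissible structure. Areas lie in the discrete set $\Z+x\Z$. So among all admissible structures and all their bad curves we can choose a pair $(J_0,u)$ of least area and, subject to this, with the least number $s$ of punctures. A bad curve of least area is simple, and by (A) we may assume that $u$ is immersed. Since $0<m+kx\le m+k$, we have $\mu(u)\ge2$. Define $\cm$ by the class and the orbits of $u$, together with $\mu(u)/2-1$ points on its image. Take a generic path of admissible structures from $J_0$ to $J_1$, constant near $L$ and outside a large ball. As $\cm(J_1)$ is empty, Lemma \ref{le:cont} will give a contradiction once we check closedness.

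By the maximum principle, curves in $\cm(J_{t_j})$ stay in a fixed ball. So if $t_j\to t$, a subsequence converges to a building \cite{BEHWZ}. The classes of the top level curves add up to that of $u$, so one of these curves, say $u'$, is bad. By minimality it carries all the area. Hence it is the only top level curve, it is simple, and it passes through the given points.

Below each puncture of $u'$ hangs a tree of curves in the symplectisation, and these trees are disjoint because the genus is zero. No orbit is contractible, so each tree ends in at least one of the $s$ negative ends of the building. By minimality of $s$ it ends in exactly one. The top and bottom orbits of a tree are then homologous, hence of equal period, so the tree consists of trivial cylinders. Thus $u'$ has the same orbits as $u$, and $u'\in\cm(J_t)$.
\end{proof}

\subsection{The caps and the core.}

We return to the decomposition of $u_n$ made in section \ref{sec:setting}. The first lemma is a short form of an index estimate used in \cite{CM18,DGI,HO}.

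\begin{lemma}\label{le:caps}
Every cap has $\mu(F_i)\ge2$.
\end{lemma}

\begin{proof}
Every top level curve satisfies $\mu\ge\chi$. This is clear for closed curves, and is (A) for simple punctured ones. It passes to $r$-fold covers, for which $\mu=r\tilde\mu$ and $\chi\le r\tilde\chi$ by Riemann--Hurwitz. Smoothing a node lowers $\chi$, so $\mu\ge\chi$ holds for the outer pieces. Inner pieces are not discs, so they have $\mu=0\ge\chi$. Summing over the pieces of $F_i$ gives $\mu(F_i)\ge\chi(F_i)=1$, and $\mu$ is even.
\end{proof}

The second lemma is the key step. Its model is the classical fact that a logarithmic one-form with $T$ poles on $\CP^1$ has $T-2$ zeros.

\begin{lemma}\label{le:core}
Let $N=3d-1$ be the order of contact.
\begin{enumerate}
\item[a)] The number of caps satisfies $T\ge N+1$.
\item[b)] If all $v_i$ lie in $\Z e_1$, then $\sum_i\max(\ell(v_i),0)\ge N$.
\end{enumerate}
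\end{lemma}

\begin{proof}
Pull back $h$, $\eta$, $\rho_n$ and $w_n$ by $u_n|_S$, keeping their names. In a holomorphic coordinate $\zeta=\sigma+i\tau$, the Cauchy--Riemann equations read $\theta_\tau=\rho_n^{-1}p_\sigma$ and $\theta_\sigma=-\rho_n^{-1}p_\tau$. Applying $\ell$ gives
\begin{equation}\label{eq:CR}
\eta=\rho_n^{-1}\,{*dh}.
\end{equation}

a) Since $\eta$ is closed, \eqref{eq:CR} gives $\Delta h=\nabla\log\rho_n\cdot\nabla h$. This is a linear Cauchy--Riemann equation for $\partial_\zeta h$, and $h$ is not constant by \eqref{eq:sign} and \eqref{eq:CR}. By the similarity principle, the zeros of $\partial_\zeta h$ are isolated and have positive multiplicity. So every zero of $\eta$ has negative index. Near $z_0$ we have $\eta=d\,\mathrm{Im}\,w_n$, so the index at $z_0$ is at most $1-N$. By \eqref{eq:sign}, $\eta$ is nonzero on the tangent lines of $\partial S$. The Poincar\'e--Hopf theorem therefore applies, and gives
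$$2-T=\chi(S)\le1-N .$$

b) The boundary circles generate $H_1(S)$, so now the periods of $\eta$ are integers. Write $\eta=d\vartheta$ with $\vartheta:S\to\R/\Z$ and $\vartheta(z_0)=0$, and consider
$$\Phi=(h,\vartheta):S\to\R\times\R/\Z .$$
By \eqref{eq:CR} its Jacobian $dh\wedge\eta$ is nonnegative. As $h\ne0$ on $\partial S$, the map $\Phi$ has a well defined degree over a neighbourhood of $\{0\}\times\R/\Z$. By Stokes' theorem, this degree is the sum of the periods of $\eta$ over the boundary circles on which $h>0$. By \eqref{eq:sign} that sum is $\sum_i\max(\ell(v_i),0)$. On the other hand $\Phi=(\frac1n\mathrm{Re}\,w_n,\mathrm{Im}\,w_n)$ near $z_0$, so each small nonzero value is taken at least $N$ times there. All regular preimages count positively, so the degree is at least $N$.
\end{proof}

\section{Proof of the obstruction in Theorem \ref{thm:main}}\label{sec:obstruction}

We prove Theorem \ref{thm:general} at the same time. Let $L\subset B(R)$ be as in either theorem, and suppose that $R\le\min(1+x,3)$. Since $L$ is compact, we may decrease $R$ and assume that
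$$R<\min(1+x,3).$$
If $L=\phi(L(1,x))$, we may also increase $x$ slightly and assume that it is rational. Choose $d\ge1/(3-R)$ and form the core and the caps.

\paragraph{All caps have Maslov index $2$.} There are at least $3d$ caps by Lemma \ref{le:core}.a). Each has $\mu\ge2$ by Lemma \ref{le:caps}, and their Maslov indices add up to $6d$. So $\mu(F_i)=2$ for all $i$, and \eqref{eq:class} gives
\begin{equation}\label{eq:area}
m_i=1-3d_i-k_i,\qquad 0<\omega([F_i])=1-(3-R)\,d_i+(x-1)\,k_i .
\end{equation}

\paragraph{All $k_i$ vanish.} Since $\sum k_i=0$, it suffices to exclude $k_i\le-1$.
\begin{itemize}
\item If $d_i\ge1$, the area in \eqref{eq:area} would be at most $R-1-x<0$.
\item If $d_i=0$ and $x\ge2$, it would be at most $2-x\le0$.
\item If $d_i=0$ and $x<2$, we are in the setting of Theorem \ref{thm:main}. The top level curves of $F_i$ have degree $0$, so they miss $S_\infty$ and lie in a compact subset of $B(R)$. Changing $J$ outside this subset makes them holomorphic for an admissible structure on $\C^2\setminus L$. Lemma \ref{le:C2} then gives $k_i\ge0$.
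\end{itemize}

\paragraph{One cap has degree $d$.} We now have $v_i=(3d_i-1)e_1$ for all $i$, so Lemma \ref{le:core}.b) gives
$$3d-1\le\sum_{d_i\ge1}(3d_i-1)=3d-\#\{i: d_i\ge1\}.$$
Hence exactly one cap has positive degree, and its degree is $d$. By \eqref{eq:area} its area is $1-(3-R)d\le0$, a contradiction. \qed

\section{Squeezing the product tori: proof of Theorem \ref{thm:constr}}\label{sec:construction}

We start from a product of two loops and displace the first loop along one arc of the second. Where the displacement is complete, the two arcs of the second loop may cross freely, and so enclose any area. This mechanism is that of \cite{HO}, and goes back to symplectic folding \cite{LM}; a related use of suspensions appears in \cite{HM}. In action-angle coordinates the displacement is a translation, and the whole isotopy becomes explicit.

\paragraph{Step 1: a family of tori.} Write $z_1=\sqrt{r/\pi}\,e^{2\pi i\alpha}$ and $z_2=\sqrt{s/\pi}\,e^{2\pi i\beta}$, so that $\omega=d\lambda$ with $\lambda=r\,d\alpha+s\,d\beta$. Fix $\delta>0$ with $9\delta<\eps$ and $4\delta<x-1$. In the $(r,\alpha)$-plane, fix an embedded loop
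$$C\subset(0,1+\delta)\times(-\tfrac12,\tfrac12)$$
enclosing area $1$. Let $0<a<b$, and let $f$ be a function on $[a,b]$, positive inside and zero at the ends, such that the graphs $\beta=\pm f(s)$ form a smooth loop $\gamma$ in the $(s,\beta)$-plane. Let $g\ge0$ be smooth with compact support in $(a,b)$. The shear
$$(r,\alpha,s,\beta)\mapsto\big(r+g(s),\ \alpha,\ s,\ \beta-\alpha g'(s)\big)$$
is symplectic, and is the identity near $s=a$ and $s=b$. Apply it to the upper half of $C\times\gamma$ only, and project to $\C^2$. The result is an immersed Lagrangian torus $\Lambda(f,g)$ made of the two sheets
$$\big(r,\ \alpha,\ s,\ -f(s)\big)\quad\text{and}\quad\big(r+g(s),\ \alpha,\ s,\ f(s)-\alpha g'(s)\big),$$
where $(r,\alpha)\in C$ and $s\in[a,b]$. Since $\int g'=0$, the periods of $\lambda$ along $C$ and $\gamma$ are $1$ and $2\int f$.

We claim that $\Lambda(f,g)$ is embedded provided that, for each $s\in(a,b)$,
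\begin{equation}\label{eq:emb}
g(s)\ge1+\delta\qquad\text{or}\qquad|g'(s)|\le4f(s)\le1 .
\end{equation}
Each sheet is embedded, because $s$ and $z_1$ determine the point. A point common to both sheets with $a<s<b$ has the same $s$ and $\alpha$ on each. Comparing the other two coordinates gives $g(s)<1+\delta$ and $2f(s)-\alpha g'(s)\in\Z$. But $|\alpha|<\frac12$, so the second alternative in \eqref{eq:emb} gives $0<2f(s)-\alpha g'(s)<1$. This proves the claim.

\paragraph{Step 2: the squeezed torus.} Take $[a,b]=[\delta,2+8\delta]$ and $K=[2\delta,2+7\delta]$. Choose $g_0$ supported in $K$, with $0\le g_0\le1+\delta$ and $|g_0'|\le1$, and equal to $1+\delta$ on an interval $I$ of length $\delta$. Choose $f_0\le\frac14$ equal to $\frac14$ on $K$. Then $x_0=2\int f_0<1+4\delta<x$. Let $\psi\ge0$ be a smooth function supported in the interior of $I$ with $2\int\psi=1$, and put
$$\Lambda_0=\Lambda\big(f_0+(x-x_0)\psi,\ g_0\big).$$
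Condition \eqref{eq:emb} holds, by its first alternative on $I$ and by its second elsewhere. So $\Lambda_0$ is embedded, with periods $1$ and $x$. Since $g_0(s)\le b-s$, on $\Lambda_0$ we have
$$\pi|z_1|^2<2+2\delta,\qquad\pi|z_2|^2\le2+8\delta,\qquad\pi|z_1|^2+\pi|z_2|^2<1+\delta+b=3+9\delta .$$
Thus $\Lambda_0\subset B(3+\eps)\cap P(2+\eps,2+\eps)$.

\paragraph{Step 3: the isotopy.} Both $f_0$ and $g_0$ are constant on $I$. Let $f_\tau$ and $g_\tau$ be obtained by lengthening $I$ by $\tau$ and translating everything on its right, so that $2\int f_\tau=x_0+\tau/2$. For $0\le\tau\le\tau_1=2(x-x_0)$, put
$$\Lambda_\tau=\Lambda\big(f_\tau+(x-x_0-\tau/2)\psi,\ g_\tau\big).$$
As before, these tori satisfy \eqref{eq:emb} and have periods $1$ and $x$. At $\tau=\tau_1$ the bump has disappeared, and the second alternative in \eqref{eq:emb} holds for all $s$. So we can continue through the embedded tori $\Lambda(f_{\tau_1},c\,g_{\tau_1})$, with $c$ decreasing from $1$ to $0$.

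The periods are constant throughout, so this Lagrangian isotopy is exact and extends to a Hamiltonian isotopy of $\C^2$. It ends at a product of two embedded loops in $\C$ enclosing areas $1$ and $x$. Moving each loop to the round circle of the same area takes this product to $L(1,x)$. This proves Theorem \ref{thm:constr}, and completes the proof of Theorem \ref{thm:main}. \qed

\end{document}
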